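# Completeness of the Grassmannian integral for Yangian symmetric correlators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenvalue problem of the $g\ell(n|m)$ monodromy matrix built from Jordan–Schwinger L matrices is solved for any number of sites, for the homogeneous chain of super Yang–Mills theory and for its non-resonant top-cell deformations. Every local solution is a Grassmannian integral over a closed contour, whose homology class is unique. For the smaller Yangian of $ps\ell(4|4)$, the algebraic invariants are shown to be exactly the linear combinations of on-shell functions. Without algebraicity, completeness fails for this smaller algebra: we construct a logarithmic counterexample at twelve points.

## 1. Formulation and motivations

Let $N$ points $\mathcal Z_j=(Z_j|\chi_j)$ of $\mathbb C^{n|m}$, with $n\ge1$ and $m\ge0$, be the sites of a spin chain. With $|A|$ the parity of an index, put
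$$p_{jB}=(-1)^{|B|}\frac{\partial}{\partial \mathcal Z_j^B},\qquad (K_j)^A_B=\mathcal Z^A_j\,p_{jB},\qquad E_{ij}=\sum_A\mathcal Z_i^A\frac{\partial}{\partial \mathcal Z_j^A}.$$
The $E_{ij}$ generate $g\ell_N$, and $E_j=E_{jj}$ measures the dilatation weight at site $j$. The L matrices and the monodromy matrix are
$$\mathrm L_j(u)=1+\frac{K_j}{u-v_j},\qquad \mathrm T(u)=\mathrm L_1(u)\cdots \mathrm L_N(u)=1+\sum_{r\ge1}\mathrm T^{(r)}u^{-r}.\tag{1.1}$$
Following Chicherin and Kirschner [1], a *Yangian symmetric correlator* is a function of definite weights on which $\mathrm T(u)$ acts as a scalar. All sites have the same signature here, as is appropriate for twistor variables.

Fix $0<k<N$ and split the chain into $I=\{1,\dots,N-k\}$ and $J=\{N-k+1,\dots,N\}$. Let $a=(a_j)_{j\in\mathbb Z/N}$ be complex numbers with sum $m-n$. Choose $v_j$, $j\in\mathbb Z$, with $v_j-v_{j-1}=a_j$. The symmetry conditions are
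$$E_jF=c_jF,\qquad \mathrm T(u)F=t(u)F,\qquad c_j=v_j-v_{j-k},\qquad t(u)=\prod_{j\in J}\Big(1-\frac1{u-v_j}\Big).\tag{1.2}$$
Fix an $N\times n$ matrix $Z_0$ of rank $n$. We write $\mathcal I(a)$ for the space of solutions of (1.2) in formal power series in $Z-Z_0$ and $\chi$. The parameters are *non-resonant* if
$$v_j-v_i\notin\{-1,-2,\dots\}\qquad\text{for }0<j-i\le\max(k,N-k).\tag{1.3}$$
This holds for generic $a$. It also holds for the homogeneous chain $n=m$, $v_j=0$, which for $n=4$ describes N$^k$MHV amplitudes in momentum twistors.

Let $C$ be a $k\times N$ matrix with columns $C_j$ and maximal minors $\Delta_S$. Let $M_\sigma$ be the minor on the cyclically consecutive columns $\sigma,\dots,\sigma+k-1$. Put
$$\phi_a=\prod_{\sigma=1}^N M_\sigma^{-a_\sigma-1},\qquad \Theta=\prod_{\mu=1}^m\prod_{b=1}^k(C\chi^\mu)_b,$$
$$X_Z=\{C\in \mathrm{Gr}(k,N):\ CZ=0,\ M_1\cdots M_N\ne0\}.$$
The variety $X_Z$ is empty, or smooth and affine of dimension $d=k(N-k-n)$. Let $H_d(X_Z,\phi_a)$ be the homology of compact cycles carrying a branch of $\phi_a$. The Grassmannian integral [3] over such a cycle is
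$$F_\gamma=\int_\gamma\phi_a\,\Theta\,\frac{d^{k(N-k)}C}{d^{kn}(CZ)}
=\frac1{(2\pi i)^{kn}}\int_{\text{tube over }\gamma}\frac{\phi_a\,\Theta\ d^{k(N-k)}C}{\prod_{b,\alpha}(CZ^\alpha)_b}.\tag{1.4}$$
Here $C$ is taken in the gauge where the columns $J$ form the unit matrix.

**Theorem 1.** *For non-resonant $a$ and every $Z_0$ of rank $n$, the map $\gamma\mapsto F_\gamma$ is an isomorphism $H_d(X_{Z_0},\phi_a)\to\mathcal I(a)$. In particular, all formal solutions converge.*

For amplitudes one usually imposes less than (1.2). Let $n=m\ge2$ and $v_j=0$. A *$ps\ell$ invariant* is a holomorphic germ $F$ of degree $nk$ in $\chi$, with all weights zero, such that $\mathrm T^{(1)}F$ and $\mathrm T^{(2)}F$ are multiples of the unit matrix. This is invariance under the level-zero and level-one generators of $ps\ell(n|n)$ [2]. It leaves out the level-one hypercharge, the "bonus symmetry" of [8].

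The basic examples come from positroid varieties $\Pi_f\subset\mathrm{Gr}(k,N)$ of dimension $kn$, with canonical forms $\Omega_f$ [7,17]. For generic $Z$, each of the finitely many points $C_*\in\Pi_f$ with $C_*Z=0$ gives an *on-shell function*
$$Y_{f,C_*}=\frac{\Omega_f}{d^{kn}(CZ)}\,\Theta\,\Big|_{C=C_*}.\tag{1.5}$$

**Theorem 2.** *The $ps\ell$ invariants that are algebraic functions of $Z$ are exactly the linear combinations of on-shell functions. The rational ones are the linear combinations of the sums $\sum_{C_*}Y_{f,C_*}$.*

**Theorem 3.** *(a) If $d\le N-2$, every $ps\ell$ invariant is of the form (1.4). For $n=4$ this includes all $N\le9$.*

*(b) For $n=4$, $k=2$ and every $N\ge12$, there is a $ps\ell$ invariant which is not of the form (1.4).*

The integrals (1.4) are known to be Yangian invariant. This was shown in [4], for the bonus generator in [8], and with spectral parameters in [10]. The monodromy method of [1] was used in [9] to construct invariants for all permutations. Closed contours can also give non-algebraic invariants, for instance elliptic ones [11].

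The converse is the question of completeness. The closest earlier works are those of Drummond and Ferro [5] and of Korchemsky and Sokatchev [6]. They show that the symmetry fixes the measure in an integral ansatz, away from the zeros of the minors. In [5] the ansatz itself is argued for small $k$ or $N-k$, assuming that a Fourier transform exists, and is conjectured in general. Neither paper derives that the contour must be closed. Completeness has since been widely used, notably in the classification of [7], and Beisert and Schwab [8] asked whether the bonus symmetry is automatic. Theorems 1 and 2 prove completeness in two precise forms. Theorem 3 shows that the unrestricted $ps\ell(4|4)$ statement is false and that the bonus symmetry is an independent condition.

The main tool is a contiguity relation. A correlator of $g\ell(n|m)$ extends uniquely to one of $g\ell(n|m+1)$, and the extension divides the integrand by a minor. Iterating it recovers the integrals of all algebraic forms, and hence the contour.

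Section 2 collects relations for the monodromy matrix, and Section 3 proves the contiguity relation. Section 4 reconstructs the contour and determines the algebraic correlators. Section 5 treats the $ps\ell$ invariants.

## 2. Monodromy relations

### 2.1 Inversion and cyclicity

Besides the matrix product we use the associative product
$$(X\circ Y)^A_B=\sum_D(-1)^{(|A|+|D|)(|D|+|B|)}X^D_B\,Y^A_D .$$
It equals $YX$ if the entries of $X$ and $Y$ supercommute. On functions of weight $c$ at one site, the canonical commutation relations give
$$K^2=(c+n-m-1)K,\qquad K\circ K=c+(c-1)K.\tag{2.1}$$
With $x=u-v$ this implies
$$\mathrm L^{-1}=1-\frac{K}{x+c+n-m-1},\qquad 
\mathrm L\circ\Big(1-\frac K{x+c-1}\Big)=\frac{(x-1)(x+c)}{x(x+c-1)}.\tag{2.2}$$
Since $v_{j+N}=v_j+m-n$, for the weights in (1.2) the first formula reads
$$\mathrm L_j^{-1}=1-\frac{K_j}{u-w_j},\qquad w_j=v_{j+N-k}+1.\tag{2.3}$$

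The next lemma is the super version of the cyclicity property found in [1].

**Lemma 1.** *The conditions (1.2) are equivalent to the same conditions for the chain $2,\dots,N,N+1$, where site $N+1$ is site $1$ with parameter $v_{N+1}$.*

*Proof.* The eigenvalue relation gives $\mathrm L_2\cdots\mathrm L_NF=t\,\mathrm L_1^{-1}F$. Therefore
$$\mathrm L_2\cdots \mathrm L_{N+1}F=\mathrm L_{N+1}\circ(\mathrm L_2\cdots \mathrm L_N)F=t\,(\mathrm L_{N+1}\circ\mathrm L_1^{-1})F .$$
For $x=u-v_{N+1}$ we have $u-w_1=x+c_1-1$ and $x+c_1=u-v_{N-k+1}$. By (2.2), the new eigenvalue is $t(u)$ with the factor for $v_{N-k+1}$ replaced by the factor for $v_{N+1}$. After $N$ such steps we return to the original chain, up to a shift of $u$. ∎

### 2.2 Triangularity

Single out one odd direction $\eta$, and write $\eta_S$ for the ordered product of the $\eta_j$ with $j\in S$. For sets of equal size, write $S'\le S$ if every initial segment of the chain contains at least as many elements of $S'$ as of $S$. The largest $k$-element set is $J$.

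Let $D=\mathrm T^\eta_\eta$. Expanding the product (1.1) gives
$$D(u)=1-\sum_{i,j}\eta_i\,\big[(u-v-U)^{-1}\big]_{ij}\,\frac{\partial}{\partial\eta_j},\tag{2.4}$$
where $v=\mathrm{diag}(v_j)$, $U_{ij}=E_{ji}$ for $i<j$, and $U_{ij}=0$ otherwise.

In each term of the product, the auxiliary index starts and ends at $\eta$. Each stretch on which it differs from $\eta$ creates an $\eta$ at its left end and removes one at its right end. Hence, for $f$ independent of $\eta$,
$$D(u)\,f\eta_S=\prod_{j\in S}\Big(1-\frac1{u-v_j}\Big)f\eta_S+(\text{terms with }\eta_{S'},\ S'<S).\tag{2.5}$$
The same expansion applies to (2.4) when $E_{ji}-\eta_j\partial/\partial\eta_i$ is replaced by any action of $g\ell_N$ commuting with the $\eta$'s.

For a product of matrices $\alpha_j+\beta_jK_j$ in *decreasing* order of the sites, the $\eta\eta$ entry is triangular in the opposite direction. Its diagonal part is again the product of the one-site entries.

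**Remark.** By (2.5), an eigenfunction of the homogeneous chain has eigenvalue $(1-1/u)^k$, where $k$ is its degree in $\eta$. So the choice of $t(u)$ in (1.2) is no restriction in that case.

### 2.3 Grassmannian integrals

Let $R=\bigoplus_r R_r$ be the ring generated by the minors $\Delta_S$, graded by degree in the minors. Put
$$\mathcal M=\bigcup_{b\in\mathbb Z_{\ge0}^N}\phi_{a+b}\,R_{m+|b|}.$$
Every $\psi\in\mathcal M$ has $GL_k$ weight $\det^{\,n-N}$. Thus $\omega_\psi=\psi\,d^{k(N-k)}C/d^{kn}(CZ)$ is independent of the gauge. These are all the algebraic top forms on $X_Z$ twisted by $\phi_a$.

Let $g\ell_N$ act on $\mathcal M$ by
$$E_{ij}=-C_j\cdot\frac{\partial}{\partial C_i}-k\delta_{ij}.\tag{2.6}$$
The substitution $Z\to gZ$, $C\to Cg^{-1}$ shows that the period map $P_\gamma(\psi)=\int_\gamma\omega_\psi$ commutes with $g\ell_N$. We have $F_\gamma=P_\gamma(\phi_a\Theta)$. When $E_{ij}$, $i\neq j$, acts on both $C$ and $\chi$, it kills every factor of $\Theta$.

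**Lemma 2.** *For $m\ge1$ we have $F_\gamma\in\mathcal I(a)$.*

The result is known in the forms cited above. We include a proof for the whole monodromy matrix.

*Proof.* The weights follow from (2.6). Next apply $\mathrm T^{(1)}$ to the tube integral in (1.4). A diagonal entry gives $-k$ by homogeneity. An off-diagonal entry gives terms that contain the square of an odd factor or lack one of the poles, and these vanish. Thus $\mathrm T^{(1)}F_\gamma=-kF_\gamma$.

Under commutation with $\mathrm T^{(1)}$, the entries of $\mathrm T(u)-t(u)$ transform in the adjoint representation. That representation is generated by any diagonal matrix unit. So it suffices to prove $D(u)\phi_a\Theta=t(u)\phi_a\Theta$.

The first columns of $C$ define a complete flag in $\mathbb C^k$, and the last columns define another. Let $\mathcal A$ be the ring of functions of $C$ pulled back from regular functions of a transverse pair of flags. We claim that $v+U$ preserves the $\mathcal A$-span of the vectors
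$$y=\big(\phi_a\,\ell(C_i)\big)_{i=1}^N,\qquad \ell\in(\mathbb C^k)^*.$$
For $h\in\mathcal A$, formula (2.6) gives
$$(U\,hy)_i=-(N-i)\,h y_i-\xi_i(h\phi_a),\qquad \xi_i=\sum_{j>i}\ell(C_j)\,C_i\cdot\frac\partial{\partial C_j}.$$
The vector field $\xi_i$ fixes the flag of first columns. It moves the flag of last columns as the matrix $C_i\otimes\ell$ does. Hence $\xi_ih$ is a linear function of $C_i$ whose coefficients lie in $\mathcal A$ and do not depend on $i$. Furthermore
$$\xi_i\log M_\sigma=[\sigma>i]\,\ell(C_i)+\ell_\sigma(C_i),$$
where $[\sigma>i]$ is $1$ or $0$ according as the inequality holds or not. Here $\ell_\sigma=0$ if $M_\sigma$ does not wrap around the end of the chain. If it does, then $\ell_\sigma=\ell\circ(\pi_\sigma-1)$, where $\pi_\sigma$ projects onto the span of $C_\sigma,\dots,C_N$ along the other columns of the minor.

So the only explicit dependence of $((v+U)hy)_i$ on $i$ is in a multiple of $hy_i$, with coefficient
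$$v_i-(N-i)+\sum_{\sigma>i}(a_\sigma+1)=v_N .$$
This is constant, which proves the claim.

Put $\theta_b=(C\eta)_b$, so that $\partial\Theta/\partial\eta_j=\sum_bC_{bj}\,\partial\Theta/\partial\theta_b$. By the claim, $(u-v-U)^{-1}$ maps the vector $(\phi_aC_{bj})_j$ to $(\phi_a\sum_{b'}W_{bb'}C_{b'i})_i$, where $W$ is a series in $1/u$ with coefficients in $\mathcal A$. Then (2.4) gives $D\,\phi_a\Theta=(1-\operatorname{tr}W)\,\phi_a\Theta$. Comparing the coefficients of $\eta_J$ by (2.5) shows that $1-\operatorname{tr}W=t(u)$. ∎

## 3. Adding an odd direction

Let $a'$ be obtained from $a$ by adding $1$ to $a_{N-k+1}$. These are parameters for $g\ell(n|m+1)$, and we call the new odd direction $\eta$. We may take
$$v'_j=v_j-1\quad(-k<j\le N-k),\qquad v'_j=v_j\quad(N-k<j\le 2N-k).$$
Then $t'=t$, and $w'_j=w_j$ for $1\le j\le N$. The weights are $c'_j=c_j$ on $I$ and $c'_j=c_j+1$ on $J$.

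Write $\mathrm T'=\mathrm T'_I\mathrm T'_J$ for the factorization into the two blocks of sites. Let $\mathcal F_I$ and $\mathcal F_J$ be the spaces of formal series in the variables of each block, with weights $c'$. They are graded by the degree in $\eta$. We call the $\eta$-free part of $\mathcal F_I$ and the $\eta_J$ part of $\mathcal F_J$ the *extremal components*.

### 3.1 Extremal components

**Lemma 3.** *Assume (1.3). A nonzero graded subspace of $\mathcal F_I$ stable under the entries of $\mathrm T'_I$ has a nonzero extremal component. The same holds for $\mathcal F_J$ and $\mathrm T'_J$.*

*Proof.* Consider first the block $I$. Let $\mathcal N$ be the lowest nonzero graded piece of the subspace, and suppose its degree is positive. The entries $(\mathrm T'_I)^A_\eta$ with $A\ne\eta$ lower the degree, so they kill $\mathcal N$. Hence $\bar DD=1$ on $\mathcal N$, where $D$ and $\bar D$ are the $\eta\eta$ entries of $\mathrm T'_I$ and of its inverse.

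Give $u$ a generic numerical value. By (2.5), $D$ is annihilated by a polynomial, so it has an eigenvector $\Psi\in\mathcal N$. This is also an eigenvector of $\bar D$, with the inverse eigenvalue. Choose a maximal $S$ such that $\eta_S$ occurs in $\Psi$, and a minimal $S'\le S$ such that $\eta_{S'}$ occurs. The two operators are triangular in opposite directions, so (2.3) and (2.5) give
$$\prod_{i\in S}\frac{u-v_i}{u-v_i+1}\ \prod_{j\in S'}\frac{u-w_j+1}{u-w_j}=1 .$$
There are finitely many pairs $(S,S')$, so for one of them this holds identically in $u$. A periodic rational function is constant. Therefore the multisets $\{v_i\}_{i\in S}$ and $\{w_j\}_{j\in S'}$ coincide. Taking $j=\min S'$, we find $i\ge j$ in $I$ with $v_{j+N-k}-v_i=-1$. Since $0<j+N-k-i\le N-k$, this contradicts (1.3).

For the block $J$, let $\mathcal N$ be the highest nonzero piece and suppose it is not extremal. Now the entries $(\mathrm T'_J)^\eta_B$ with $B\neq\eta$ kill $\mathcal N$. Hence $\check DD=1$ on $\mathcal N$, where $\check D$ is the $\eta\eta$ entry of the $\circ$-inverse of $\mathrm T'_J$. This inverse is the product, in decreasing order, of the one-site $\circ$-inverses given by (2.2).

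Repeat the eigenvector argument, and put $H=J\setminus S$ and $H'=J\setminus S'$. We obtain
$$\prod_{i\in H}\frac{u-v_i}{u-v_i-1}\ \prod_{j\in H'}\frac{u-v_{j-k}}{u-v_{j-k}+1}=1 .$$
Thus $\{v_i\}_{i\in H}=\{v_{j-k}-1\}_{j\in H'}$. Taking $j=\max H'$, we find $i\le j$ in $J$ with $v_i-v_{j-k}=-1$. Since $0<i-j+k\le k$, this again contradicts (1.3). ∎

### 3.2 The contiguity relation

**Proposition 4.** *Taking the coefficient of $\eta_J$ maps $\mathcal I(a')$ to $\mathcal I(a)$. Under (1.3) this map is bijective.*

*Proof.* We use standard properties of the Yangian $\mathsf Y$ of $g\ell(n|m+1)$ [12]. Monodromy matrices represent it, multiplication by a scalar series is an automorphism, and matrix inversion is an anti-automorphism. Ordered monomials in the generators span $\mathsf Y$, for any chosen order.

Let $\mathcal D_I$ be the space of finite-order distributions at the base point of the block $I$, modulo the weight conditions. Its full dual is $\mathcal F_I$. A formal series on the whole chain with weights $c'$ is the same as a linear map $\mathcal D_I\to\mathcal F_J$.

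Let $\mathsf Y$ act on $\mathcal F_J$ through $\mathrm T'_J$, and on $\mathcal D_I$ through the transpose of $t(u)(\mathrm T'_I)^{-1}$. The eigenvalue relation is equivalent to
$$\mathrm T'_JF'=t\,(\mathrm T'_I)^{-1}F'.$$
It says that $F'$ is a homomorphism of $\mathsf Y$-supermodules.

Grade both modules so that the extremal component has degree $0$ and all other components have negative degree. The generators $\mathrm T^\eta_B$ raise the degree and the generators $\mathrm T^A_\eta$ lower it, where $A,B\ne\eta$. Every solution has degree $k$ in $\eta$, so it is a map of degree zero.

On the extremal components the one-site matrices are block triangular. There the generators $\mathrm T^A_B$ act through $\mathrm T_J$ on $\mathcal F_J$, and through the transpose of $t\,\mathrm T_I^{-1}$ on $\mathcal D_I$, because $w'_j=w_j$. The generator $\mathrm T^\eta_\eta$ acts by $t(u)$ on both. Thus $\mathcal I(a)$ is the space of maps between the extremal components that commute with the generators of degree zero. This proves the first assertion.

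The rest is the usual extension argument for highest weight modules. The module $\mathcal D_I$ is generated by its extremal component. Otherwise the annihilator of the submodule so generated would contradict Lemma 3. This gives injectivity.

For surjectivity take $F\in\mathcal I(a)$, and let $\Gamma\subset\mathcal D_I\oplus\mathcal F_J$ be the submodule generated by the graph of $F$. Order the monomials with raising generators on the right and lowering generators on the left. This shows that the degree-zero part of $\Gamma$ is the graph itself.

Hence $\Gamma\cap\mathcal F_J$ is a graded submodule with zero extremal component, and it vanishes by Lemma 3. Since $\Gamma$ projects onto $\mathcal D_I$, it is the graph of a homomorphism extending $F$. ∎

The coefficient of $\eta_J$ in $\phi_{a'}\prod_b(C\eta)_b$ is $\phi_a$. So the first assertion also extends Lemma 2 to $m=0$.

## 4. Completeness

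### 4.1 Reconstruction of the contour

We prove Theorem 1. Let $\mathcal O$ be the ring of formal series in $Z-Z_0$, and let $F\in\mathcal I(a)$.

*The functional.* The relation $\mathrm T^{(1)}F=-kF$ says in particular that $F$ has degree $k$ in each $\chi^\mu$ and is $s\ell_m$ invariant. By skew Howe duality [13], such polynomials in $\chi$ form an irreducible $g\ell_N$ module, dual to $R_m$ and spanned by the $\Theta(C)$. Therefore
$$F=\lambda(\Theta)\quad\text{for a unique linear map }\lambda:R_m\to\mathcal O.\tag{4.1}$$

By Lemma 1, Proposition 4 applies to each of the $N$ minors. Condition (1.3) survives the addition of nonnegative integers to the $a_\sigma$. So for every $b\in\mathbb Z^N_{\ge0}$ there is a unique $F^b\in\mathcal I(a+b)$ whose functional satisfies
$$\lambda^b\Big(P\prod_\sigma M_\sigma^{b_\sigma}\Big)=\lambda(P),\qquad P\in R_m .$$
By uniqueness these functionals are compatible with each other. They define a linear map
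$$\Phi:\mathcal M\to\mathcal O,\qquad \Phi(\phi_{a+b}P)=\lambda^b(P).$$

*Equivariance.* We show that $\Phi$ commutes with $g\ell_N$. Let $F'$ be the extension of $F$ from Section 3. Put $l=N-k$ and $S=\{l,l+2,\dots,N\}$. The coefficient of $u^{-2}\eta_S$ in $DF'=tF'$ gives
$$E_{l+1,l}F=(v'_{l+1}-v'_l)\,F'_S=(a_{l+1}+1)\,\Phi\Big(\frac{\Delta_S}{M_{l+1}}\,\phi_a\Theta\Big),$$
where $F'_S$ is the coefficient of $\eta_S$. Only the minor $M_{l+1}$ contains column $l+1$ without column $l$. So by (2.6) the right side equals $\Phi\big((E_{l+1,l}\phi_a)\Theta\big)$.

Cancel the action on $\chi$, using that the combined action on $C$ and $\chi$ kills $\Theta$. The coefficients of $\Theta$ span $R_m$, so we get $E_{l+1,l}\Phi(\psi)=\Phi(E_{l+1,l}\psi)$ for all $\psi\in\phi_aR_m$.

The same argument applies to every $F^b$, and by Lemma 1 to every $l\in\mathbb Z/N$. The weight conditions give the corresponding statement for the $E_j$. These elements generate $g\ell_N$.

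*The cycle.* Consider the functional $\Phi_0(\psi)=\Phi(\psi)|_{Z=Z_0}$. The entries $\sum_jZ_j^\alpha\,\partial/\partial\chi_j^\mu$ of $\mathrm T^{(1)}$ kill every $F^b$. Hence $\Phi_0$ vanishes on all multiples of the linear forms
$$\sum_j Z^\alpha_{0j}\,\Delta_{j,S},\qquad |S|=k-1.\tag{4.2}$$
These forms generate the ideal of $\{CZ_0=0\}$. Thus $\Phi_0$ is a functional on the twisted top forms $\omega_\psi$ of $X_{Z_0}$.

Let $\xi\in g\ell_N$ fix $Z_0$. Equivariance gives $\Phi_0(\xi\psi)=0$. Up to sign, $\omega_{\xi\psi}$ is the Lie derivative $d\,\iota_\xi\omega_\psi$. Such $\xi$ span every tangent space of the affine variety $X_{Z_0}$, so the forms $\iota_\xi\omega_\psi$ span all twisted algebraic $(d-1)$-forms. Hence $\Phi_0$ kills all exact forms.

Twisted algebraic de Rham cohomology is dual to twisted homology, by the comparison theorem [14]. So $\Phi_0$ is integration over a unique class $\gamma\in H_d(X_{Z_0},\phi_a)$.

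The difference $\Phi-P_\gamma$ is equivariant, and all its values vanish at $Z_0$. Since $Z_0$ has rank $n$, the vector fields $E_{ij}$ span the tangent space at $Z_0$. Therefore all Taylor coefficients vanish, and $F=F_\gamma$.

Finally suppose $F_\gamma=0$. The integrals over $\gamma$ with parameters $a+b$ are the extensions of $F_\gamma$, so they vanish by Proposition 4. Then $P_\gamma=0$, and hence $\gamma=0$. Together with Lemma 2, this proves Theorem 1. ∎

### 4.2 Algebraic correlators

From now on $n=m\ge2$ and $v_j=0$.

**Proposition 5.** *The algebraic solutions of (1.2) are exactly the linear combinations of on-shell functions.*

*Proof.* We use the following geometry [18,19]. The complement of $\{M_1\cdots M_N=0\}$ in $\mathrm{Gr}(k,N)$ is isomorphic to an open Richardson variety. A fibre product of two Bott–Samelson varieties gives a smooth compactification $\widetilde G$ of it, with a morphism $\beta:\widetilde G\to\mathrm{Gr}(k,N)$. The boundary of $\widetilde G$ is an anticanonical divisor with simple normal crossings. Thus $\Omega=\phi_0\,d^{k(N-k)}C$ has simple poles on it.

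The boundary strata are the fibre products for subwords. They map onto Richardson varieties with connected fibres. The projection of a Richardson variety is a positroid variety, and the projection is birational if it preserves the dimension [18, §3]. Every positroid variety is the birational image of a stratum.

Suppose a stratum maps birationally to $\Pi_f$. The residue of $\Omega$ on it pushes forward to a form with at most simple poles on the boundary of $\Pi_f$ and no other poles. Since $\Pi_f$ is normal and its boundary is anticanonical [18], this form is a nonzero constant multiple of $\Omega_f$.

For generic $Z$, Kleiman's theorem shows that $\beta^{-1}\{CZ=0\}$ is smooth and transverse to all strata. It is a normal crossing compactification of $X_Z$, on which the forms $\omega_\psi$ with $\psi\in\phi_0R_n$ are logarithmic. The points where $d$ boundary components meet lie on strata of dimension $kn$ that map birationally to positroid varieties. The integral (1.4) over a small torus around such a point is a nonzero constant times (1.5). In particular, all on-shell functions solve (1.2).

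We also use Hodge theory [15]:

- The group $H_d(X_Z)$ has Hodge types $(-p,-q)$ with $0\le p,q\le d$.
- Its lowest weight part $W_{-2d}$ is spanned by the small tori just described.
- The Hodge subspace $\mathsf F^{1-d}H_d$ annihilates all logarithmic $d$-forms.

Let $V\subset H_d(X_Z)$ consist of the classes with finite orbit under monodromy in $Z$. If $F_\gamma$ is algebraic, then $\gamma\in V$, by the injectivity in Theorem 1.

On a finite cover of the generic locus, $V$ becomes the space of invariant classes. By the theorem of the fixed part [16], it is a mixed Hodge substructure whose Hodge filtration does not depend on $Z$. A class $\gamma\in\mathsf F^{1-d}V$ therefore annihilates the logarithmic forms for all nearby $Z$. Thus $F_\gamma=0$, and so $\gamma=0$.

Hence only the types $(-d,-q)$ occur in $V$. By Hodge symmetry only $(-d,-d)$ occurs. So $V\subset W_{-2d}$, as required. ∎

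## 5. The bonus symmetry

### 5.1 Hypercharges

Let $\mathcal V$ be the space of $ps\ell$ invariants. On it $\mathrm T^{(1)}=-k$. By (2.1), the usual level-one generator is
$$\sum_{i<j}(K_iK_j-K_jK_i)=2\,\mathrm T^{(2)}-k(k-1).$$
Its trace is the bonus generator. Write $D(u)=\sum_r D_ru^{-r}$ and $t(u)=\sum_r t_ru^{-r}$.

**Lemma 6.** *For $F\in\mathcal V$ we have $\mathrm T(u)F=D(u)F\cdot 1$. The operators $D_r-t_r$ preserve $\mathcal V$ and commute, and all sufficiently long products of them vanish on $\mathcal V$.*

*Proof.* With graded commutators, the Yangian relations are
$$\big[\mathrm T^{(r+1)}_{AB},\mathrm T^{(s)}_{A'B'}\big]-\big[\mathrm T^{(r)}_{AB},\mathrm T^{(s+1)}_{A'B'}\big]=\pm\big(\mathrm T^{(r)}_{A'B}\mathrm T^{(s)}_{AB'}-\mathrm T^{(s)}_{A'B}\mathrm T^{(r)}_{AB'}\big).\tag{5.1}$$
They imply that the $D_r$ commute. They also show that $\mathrm T^{(r)}F$ is a multiple of the unit matrix exactly when all commutators of entries of $\mathrm T^{(r)}$ with entries of $\mathrm T^{(1)}$ kill $F$.

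Suppose this holds on $\mathcal V$ for some $r\ge2$. Then $\mathrm T^{(1)}D_rF=-kD_rF$. For $A'\ne B'$, choose $A\neq A',B'$. By (5.1),
$$\big[\mathrm T^{(r)}_{AA},\mathrm T^{(2)}_{A'B'}\big]=\pm\big(\mathrm T^{(1)}_{A'A}\mathrm T^{(r)}_{AB'}-\mathrm T^{(r)}_{A'A}\mathrm T^{(1)}_{AB'}\big),$$
and this operator kills $F$. So the off-diagonal entries of $\mathrm T^{(2)}$ kill $D_rF$. Commuting with $\mathrm T^{(1)}$ shows that the differences of diagonal entries do so too. Thus $D_rF\in\mathcal V$.

Now (5.1) with $s=1$, together with $[D_r,D_2]=0$, gives the induction hypothesis for $r+1$. The last assertion holds because $D-t$ is strictly triangular, by (2.5). ∎

The contour integrals are thus the joint kernel of the hypercharges $D_r-t_r$ on $\mathcal V$.

*Proof of Theorem 3(a).* Let $F\in\mathcal V$ and $G=(D_r-t_r)F$. By (2.5), the coefficient of $\eta_J$ in $G$ vanishes. All weights are zero, so the calculation in Lemma 1 shows that rotating the chain does not change $\mathrm T(u)F$. Hence the functional (4.1) of $G$ kills $M_\sigma R_{n-1}$ for every $\sigma$.

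This functional also kills the multiples of (4.2). At each $Z$ it is therefore a functional on $H^0(\overline X_Z,\mathcal O(n))$, where $\overline X_Z=\{CZ=0\}\cong\mathrm{Gr}(k,N-n)$. If $\overline X_Z$ is empty, then $G=0$.

Positroid strata are labelled by affine permutations, with codimension equal to length and closure given by the Bruhat order [17]. A stratum on which all $M_\sigma$ vanish involves all $N$ simple reflections, so it has codimension at least $N$. Since $d<N$, the $M_\sigma$ have no common zero on $\overline X_Z$ for generic $Z$. Their Koszul complex on $\overline X_Z$ is then exact.

It follows that the spaces $M_\sigma H^0(\mathcal O(n-1))$ span $H^0(\mathcal O(n))$, provided that $H^j(\mathcal O(n-j-1))=0$ for all $j\ge1$. On $\mathrm{Gr}(k,N-n)$ this can fail only for $j=d$, and only if $n-d-1\le n-N$. That is excluded by $d\le N-2$. So $G=0$, and Theorem 1 applies to $F$. ∎

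### 5.2 Algebraic invariants

Let $g_{ij}=\exp(\alpha E_{ji})$ be the shift $\mathcal Z_i\to\mathcal Z_i+\alpha\mathcal Z_j$. It commutes with $K_i+K_j$. Conjugating $K_iK_j=\mathcal Z_iE_{ji}\,p_j$ by it gives
$$[K_iK_j,\,g_{ij}]=\alpha\frac{\partial}{\partial\alpha}\Big\{g_{ij}\big(K_i-K_j-\alpha\,\mathcal Z_j\,p_i\big)\Big\}.\tag{5.2}$$
This is a form of the intertwining relation for the R operator of [1]. In particular, $[\mathrm T(u),g_{i,i+1}]$ is a total derivative in $\log\alpha$.

*Proof of Theorem 2.* We show that every algebraic $F\in\mathcal V$ solves (1.2). Suppose not. By Lemma 6, we may apply hypercharges to $F$ and assume that some $G=(D_r-t_r)F$ is a nonzero solution of (1.2). By Proposition 5, $G$ is a combination of on-shell functions.

Let $g$ be a product of shifts $g_{i,i+1}$ with independent parameters $\alpha_1,\dots,\alpha_s$, long enough to give a generic upper unitriangular matrix. Let $h(\alpha,Z)$ be the coefficient of $\prod_\mu\chi^\mu_J$ in $gG$. By (2.5), this coefficient vanishes in $(D_r-t_r)gF$. So (5.2) gives
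$$h=\sum_q\alpha_q\frac{\partial h_q}{\partial\alpha_q},$$
with algebraic functions $h_q$. Fix the $Z_i$, $i\in I$, generically. Then the form
$$\omega=h\;d^{kn}Z_J\wedge\bigwedge_q d\log\alpha_q$$
is exact on a finite cover of a Zariski open subset of the $(\alpha,Z_J)$ space.

On the other hand, $\omega$ is logarithmic. To see this we use the substitution $\chi\to dZ$ of [20]. On $CZ=0$ we have $C\,dZ=-dC\,Z$, so the substitution turns (1.5) into $\pm$ the pullback of $\Omega_f$ under $Z\mapsto C_*(Z)$. Therefore $\omega$ is the product of $\bigwedge_q d\log\alpha_q$ with a combination of pullbacks of the logarithmic forms $\Omega_f$.

An exact logarithmic form is zero [15], so $h=0$. This means that the functional (4.1) of $G$ kills $\Delta_J(Cg)^n$ for all upper unitriangular $g$. These polynomials span the irreducible module $R_n$. Hence $G=0$, a contradiction.

Proposition 5 now gives the first assertion. For the second, average over the monodromy group. It permutes the points $C_*$ of a given $\Pi_f$ transitively, because $\{(C,Z):C\in\Pi_f,\ CZ=0\}$ is irreducible. ∎

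### 5.3 Twelve sites

We prove Theorem 3(b). Take $n=4$ and $k=2$, so that $t_2=1$.

On eight sites, the equations $CZ=0$ and $M_1=M_3=M_5=M_7=0$ have two solutions $C_\pm$. They correspond to the two lines in $\mathbb P^3$ that meet the four lines $(Z_1Z_2),\dots,(Z_7Z_8)$. The residues of (1.4) at these points are the four-mass invariants $y_\pm$ [7], the two branches of an algebraic function $y$. They are nonzero multiples of $\Theta(C_\pm)$, so $Y=y_+-y_-\neq0$.

Insert an idle site after each pair. Then $y$ solves (1.2) on twelve sites and does not depend on $\mathcal Z_3,\mathcal Z_6,\mathcal Z_9,\mathcal Z_{12}$.

Let $i$ be a site that is not idle, and let $j$ lie outside its pair. Under $g_{ij}$ the line containing $Z_i$ moves in a pencil. The two branches correspond to its intersections with the quadric through the other three lines. For generic $Z$, the plane of the pencil cuts this quadric in a smooth conic that misses the centre of the pencil. So there is a loop in the $\alpha$ plane, based at $0$, which avoids the singularities and continues $y_-$ into $y_+$. We choose it to meet $0$ only at its ends.

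With a continuous branch of the logarithm along this loop, define the convergent integral
$$\Lambda_{ij}=-\int\log\alpha\ \frac{\partial}{\partial\alpha}\big(g_{ij}\,y\big)\,d\alpha .$$
It satisfies $\mathrm T^{(1)}\Lambda_{ij}=-2\Lambda_{ij}$.

Suppose an operator maps $g_{ij}y$ to $\alpha\,\partial_\alpha f$, with $f$ holomorphic along the loop. Integration by parts shows that it maps $\Lambda_{ij}$ to the difference of the values of $f$ at the two ends. Homogeneity therefore gives
$$E_i\Lambda_{ij}=-Y,\qquad E_j\Lambda_{ij}=Y,\tag{5.3}$$
and the other weights vanish.

Suppose that $i$ and $j$ are neighbours, or are separated only by an idle site. Then
$$(\mathrm T^{(2)}-1)\Lambda_{ij}=\begin{cases}(K_i-K_j)Y,& i\text{ before }j,\\[2pt] 0,& j\text{ before }i.\end{cases}\tag{5.4}$$
The first case is (5.2). For the second case, (2.1) gives
$$K_jK_i=(K_i+K_j)^2+(K_i+K_j)-K_iK_j-K_iE_i-K_jE_j .$$
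The first two terms commute with $g_{ij}$. The contributions of the other three cancel, by (5.2) and (5.3).

For $b=1,\dots,4$, put $l=3b-1$, $s=3b$ and $r=3b+1$ modulo $12$. Define
$$F_b=\Lambda_{ls}-\Lambda_{rs}+\tfrac12\Lambda_{rl}-\tfrac12\Lambda_{lr},\qquad F=F_1+F_2+F_3+F_4.\tag{5.5}$$
By (5.3), each $F_b$ has all weights zero.

Rotating the chain by one site changes $\mathrm T^{(2)}$ by $\mathrm T^{(1)}K_1-K_1\mathrm T^{(1)}$. On $F_b$ this acts as $K_1^2-K_1\circ K_1$, which vanishes by (2.1). So we may apply (5.4) in a rotation where $l,s,r$ are consecutive. Since $K_sY=0$, we get
$$(\mathrm T^{(2)}-1)F_b=K_lY-\tfrac12(K_l-K_r)Y=\tfrac12(K_l+K_r)Y .$$
As $b$ varies, $l$ and $r$ run once through the eight sites that are not idle. Therefore
$$(\mathrm T^{(2)}-1)F=\tfrac12\,\mathrm T^{(1)}Y=-Y\cdot 1 .\tag{5.6}$$

The right side is a multiple of the unit matrix, so $F$ is a $ps\ell(4|4)$ invariant. It is nonzero, whereas every integral (1.4) satisfies $\mathrm T^{(2)}F_\gamma=F_\gamma$. Hence $F$ is not of that form. Appending idle sites gives the same result for all $N\ge12$. ∎

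**Remark.** Each $\Lambda_{ij}$ is a regularized integral of a rational differential on a conic. So $F$ consists of logarithms and algebraic functions. By (5.6), the bonus generator maps it to a nonzero multiple of $y_+-y_-$.

## 6. Discussion

The monodromy eigenvalue relation proposed in [1] characterizes the Grassmannian integral exactly. At non-resonant parameters, the number of independent symmetric correlators is the middle twisted Betti number of $X_Z$. For $k=1$, $n=m=4$ and generic $Z$, the variety $X_Z$ is the complement of $N$ generic hyperplanes in $\mathbb P^{N-5}$. Theorem 1 then gives the familiar $\binom{N-1}{4}$ independent NMHV invariants.

The spectral parameters and the general superalgebra are needed even for the homogeneous $g\ell(4|4)$ chain. The contour is recovered from the whole family of extensions to $g\ell(4|m)$, and these have unequal spectral parameters.

The usual Yangian of $ps\ell(4|4)$ suffices for algebraic functions, and for all functions up to nine points. In general it does not. An argument that fixes a transcendental quantity up to a Yangian invariant must allow for functions such as (5.5), or exclude them by a further condition, for example the hypercharges.

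Several cases are not treated here. These are resonant parameters, deformations attached to lower positroid cells, solutions that are distributions, and the mixed signatures of [1]. The smallest $N$ at which the $ps\ell(4|4)$ statement fails is shown to lie between $10$ and $12$, but is not determined.
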